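# Infinitely long dark soliton pair in the wake of an obstacle in a bistable 2D exciton-polariton superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel dark solitons have been observed behind a defect in a resonantly supported polariton flow, over about 80 μm. We prove that, for weak loss and drive, the 2D driven-dissipative Gross-Pitaevskii equation has steady wakes which are uniform upstream and carry such a pair to infinite distance. They exist at subsonic and supersonic speeds for an open set of mirror-symmetric obstacles and local pumps. At high speed a suitable obstacle is enough. We also determine how the solitons align. Their separation approaches its limit through a damped oscillation, with decay length $2\tau(v+c_s^2/3v)$ at leading order, where $\tau$ is the polariton lifetime, $v$ the flow speed and $c_s$ the sound speed. The limit, the decay length and the period do not depend on the source.

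---

Exciton-polaritons form a quantum fluid whose speed and density are set by a laser [1]. A supersonic polariton flow hitting a defect produces oblique dark solitons [2], whose snake instability [3] can be swept downstream by the flow [4]. These solitons fade with the fluid, which decays once it leaves the pump spot.

A support beam inside the bistability loop compensates the decay while leaving room for phase defects [5,6]. With this scheme, Lerario *et al.* [7] observed two solitons that align behind a defect, and fitted their separation by a monotonic exponential. Maître *et al.* [8] imprinted such pairs optically. They found a separation that depends on the lifetime but not on the Mach number, and saw a small breathing in simulations.

The related theory is mostly one-dimensional. Dark states of the Lugiato-Lefever equation have been mapped numerically [9]. Bengel and de Rijk [10] constructed pairs of black solitons rigorously for a periodic pump, leaving open their stability and the case of a constant pump. The replacement of the flow coordinate by a time has been justified for the linear Helmholtz equation over finite distances [11]. We know of no proof that a localized source can connect the uniform 2D flow to an unending pair, and of no law for the alignment.

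In this paper, we establish both for the full stationary 2D equation. The 1D properties of the pair are derived along the way as tools.

We describe the lower polariton branch by a parabolic dispersion and factor out the plane wave of the support beam:

$$i(\psi_t+v\psi_x)=-\tfrac12\nabla^2\psi+(|\psi|^2-1+V-i\gamma)\psi-f-P .\tag{1}$$

The units of energy, length and speed are the laser detuning $\Delta$, $\hbar/\sqrt{m\Delta}$ and $c_s=\sqrt{\Delta/m}$. The loss is $\gamma=\hbar/(2\tau\Delta)$, and $f$ is the homogeneous support. We set

$$f=\varepsilon^2,\qquad \gamma=s\varepsilon^2,\qquad 0<s<1,$$

which lies in the bistability loop for small $\varepsilon$. The upper state $\psi_+=\rho_+e^{i\theta_+}$ obeys $\sin\theta_+=s\rho_+$ and $\rho_+^2-1=\varepsilon^2\cos\theta_+/\rho_+$, with $\theta_+\to\theta_0=\arcsin s$. Define

$$h=\cos\theta_0-s\Big(\frac\pi2-\theta_0\Big),\qquad \ell=\int_0^{\vartheta_m}\!\frac{d\vartheta}{\sqrt{h-\sin\vartheta-s\vartheta}},\qquad \omega_b^2=\frac{2\varepsilon^3}{2\partial_h\ell-h^{-1/2}} .\tag{2}$$

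Here $0<h<1$, the angle $\vartheta_m<\pi/2$ is the zero of the radicand, and $\partial_h$ is taken at fixed $s$. We show below that $\omega_b^2>0$.

All fields and sources are even in $y$. A *source* consists of a real obstacle $V$ and a local pump $P$, both in $L^2$ and vanishing outside a strip $|x|\le R$. Let $\chi(x)$ rise smoothly from 0 to 1 within this strip. Given a profile $\phi(y)$, a *wake* is a stationary solution of (1) with

$$\psi-\psi_+-\chi(x)\,(\phi-\psi_+)\in H^2(\mathbb R^2).$$

A wake tends uniformly to $\psi_+$ upstream and to $\phi$ downstream.

**Theorem.** *Fix $0<s<1$ and $v_0>0$. For all sufficiently small $\varepsilon$, Eq. (1) without source has a solution $\phi(y)$ that tends to $\psi_+$ as $|y|\to\infty$ and satisfies*

$$|\phi|^2=\tanh^2(|y|-d_0)+O(\varepsilon^2),\qquad 2d_0=\frac{\ell+o(1)}{\varepsilon}.\tag{3}$$

*It has the following properties.*

*(i) For every $v\ge v_0$ and $R>0$, there is a nonempty open set of sources that produce a wake. The obstacles occurring in this set are dense among all obstacles.*

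*(ii) There is a smooth, real, compactly supported $W$ such that, for all large $v$, the obstacle $V=W(x/v,y)$ with $P=0$ produces a wake, as do all nearby sources.*

*(iii) In every wake with $v\ge v_0$, the density minima $y=\pm d(x)$ obey, as $x\to+\infty$,*

$$2d(x)=2d_0+A\,e^{-x/d_l}\cos(Kx+\varphi)+o(e^{-x/d_l}).\tag{4}$$

*Only $A$ and $\varphi$ depend on the wake. Uniformly in $v\geq v_0$ as $\varepsilon\to0$,*

$$d_l=\frac{v^2+\frac13+o(1)}{\gamma v},\qquad K=\frac{\omega_b\,(1+o(1))}{\sqrt{v^2+\frac13}} .\tag{5}$$

The proof constructs $\phi$, locates its temporal and spatial modes, and then attaches it to the upstream flow.

We begin with the transverse profile. Put $n=|\phi|^2$, $j=\mathrm{Im}(\bar\phi\phi')$ and $E=\frac12|\phi'|^2-\frac12(n-1)^2+2\varepsilon^2\mathrm{Re}\,\phi$. The equation $\phi''=2(n-1)\phi-2\varepsilon^2(1+is\phi)$ gives

$$j'=2\varepsilon^2(\mathrm{Im}\,\phi-sn),\quad E'=-2\gamma j,\quad n''=2(n-1)(3n-1)+4E-12\varepsilon^2\mathrm{Re}\,\phi .\tag{6}$$

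With $\phi=\rho e^{i\theta}$ and $j=\varepsilon I$, it reads

$$\rho''=2\rho(\rho^2-1)+\varepsilon^2(I^2/\rho^3-2\cos\theta),\quad \theta'=\varepsilon I/\rho^2,\quad I'=2\varepsilon\rho(\sin\theta-s\rho).\tag{7}$$

At $\varepsilon=0$ the set $\rho=1$, $\rho'=0$ is normally hyperbolic. By Fenichel's theorems [12], compact parts of it persist as a smooth slow manifold $(\rho,\rho')=(1,0)+O(\varepsilon^2)$. Its unstable fibres depend continuously on their base points and are $O(\varepsilon)$-close to the unperturbed ones. In the variable $\zeta=\varepsilon y$, the slow flow tends to the pendulum

$$\theta_{\zeta\zeta}=2(\sin\theta-s).\tag{8}$$

The state $\psi_+$ is a saddle of the slow flow. One of its unstable branches has $I>0$ and crosses $\theta=\pi/2$ with $I^2=4h+o(1)$.

Take a base point $(\theta_1,I_1)$ on this branch, with $|\theta_1-\pi/2|\le\eta$ and $\eta$ small. Follow its fibre down to $\rho=1/2$, and call that position $y=0$. The resulting orbit comes from $\psi_+$. For $y\le0$ its slow variables differ from those of the base orbit by $O(\varepsilon e^{y})$, so (6) gives $E(0)=\varepsilon^2(I_1^2/2+2\cos\theta_1)+O(\varepsilon^4)$.

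On bounded intervals the orbit is $O(\varepsilon)$-close to a black soliton. It therefore enters a thin fixed band $|\rho-1|<\delta$ with $\rho'>0$ and $\theta=\theta_1+\pi+O(\varepsilon)$. While it stays in the band and $y\le\varepsilon^{-1/2}$, the definition of $E$ yields

$$\rho'^2=(\rho^2-1)^2+\varepsilon^2\big[8\cos\theta_1+O(|\rho-1|+\varepsilon^{1/2})\big].\tag{9}$$

Stop the orbit when it leaves the band or when $I=0$. Inside the band, $(\theta,I)$ follows an $O(\delta)$ perturbation of (8). For $\theta_1=\pi/2$ and $\theta=3\pi/2+\vartheta$, the unperturbed motion is $I^2=4(h-\sin\vartheta-s\vartheta)$. Hence, unless the orbit leaves first, $I$ reaches zero transversally at bounded $\zeta$. Exits from the band are also transversal, because $\rho''$ points outward on its edges. The final value of $\rho'$ is thus continuous in $\theta_1$.

For $\theta_1=\pi/2-\eta$, Eq. (9) gives $\rho'^2\ge\frac12(\rho^2-1)^2+c\varepsilon^2$, so the orbit exits upward within a distance $O(\ln\varepsilon^{-1})$. For $\theta_1=\pi/2+\eta$, it gives $1-\rho\ge c\varepsilon$. Then $(1-\rho)''\ge1-\rho$, and the orbit exits downward within a similar distance.

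Some intermediate orbit therefore stops with $\rho'=0$. It must stop at $I=0$, so $\phi'=0$ there. Reflection about this point, which becomes the new origin, gives $\phi$. It never vanishes, since $j\ne0$ in the soliton cores. As $\eta$ is arbitrary, we can take $\theta_1\to\pi/2$.

On $y\ge0$, let $d_0$ be the position of the density minimum, and put $T=\tanh(y-d_0)$ and $S=\mathrm{sech}(y-d_0)$. We have $E=O(\varepsilon^2)$ everywhere and $n(d_0)=O(\varepsilon^2)$. By (6), the difference $\nu=n-T^2$ satisfies

$$\nu''=[6(n+T^2)-8]\,\nu+O(\varepsilon^2).$$

Gronwall's inequality near $d_0$ and the maximum principle elsewhere give $\nu,\nu'=O(\varepsilon^2)$. The phase then converges to the pendulum solution, which proves (3).

In the limit, $\theta(\zeta)$ decreases from $3\pi/2+\vartheta_m$ to $3\pi/2$ on $[0,\ell/2]$, jumps to $\pi/2$, and decreases to $\theta_0$. The function $p(\zeta)=\cos\theta(\zeta)$ is continuous and nonnegative, and it tends to $\cos\theta_0>0$.

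Let $\Theta=\theta$ for $y\geq d_0+1$ and $\Theta=\theta-\pi$ for $y\le d_0-1$, interpolated across the core with derivatives $O(\varepsilon)$. Then $w=e^{-i\Theta}\phi=T+O(\varepsilon)$ is real outside the core. The estimates above and the decay along the slow manifold give

$$w'-S^2=O(\varepsilon S+\varepsilon^2e^{-c\varepsilon y}),\qquad \Theta'=O(\varepsilon e^{-c\varepsilon y}),\qquad \Theta''=O(\varepsilon S+\varepsilon^2).\tag{10}$$

The potential $U=n-1+\Theta'^2/2$ satisfies

$$U=-S^2+O(\varepsilon^2)\ \text{ everywhere},\qquad U=\varepsilon^2[p(\varepsilon y)+o(1)]\ \text{ for }|y-d_0|\ge\varepsilon^{-1/2}.\tag{11}$$

For the second estimate, note that $U=\varepsilon^2\cos\theta/\rho+\rho''/(2\rho)$ outside the core. In the stated region, any limit of translates of $(\rho-1)/\varepsilon^2$ is a bounded solution of $r''=4r+\mathrm{const}$, hence constant. Therefore $\rho''=o(\varepsilon^2)$ there.

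We next study perturbations of the pair. Let

$$Lu=-\tfrac12u''+(2n-1)u+\phi^2\bar u .$$

We identify $\mathbb C$ with $\mathbb R^2$, so that multiplication by $i$ becomes a rotation $J$, and then complexify. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $u^*$ denotes the new complex conjugate. Perturbations independent of $x$ evolve by $e^{-\gamma t}e^{-tJL}$. Both these and the stationary 2D perturbations are governed by

$$M(\Lambda,z)=L+z-\Lambda J .$$

**Lemma 1.** *For any fixed $C$ and $|\Lambda|^2,|z|\le C\varepsilon^3$, the operator $M$ is invertible exactly when a scalar function $D(\Lambda^2,z)$ is nonzero. This function is analytic, real for real arguments, and*

$$D=\tfrac43z-2\Lambda^2-2\omega_b^2+o(\varepsilon^3),\qquad \partial_zD=\tfrac43+o(1),\qquad \partial_{\Lambda^2}D=-2+o(1).\tag{12}$$

*For real $z$ and imaginary $\Lambda$, the Hermitian operator $M$ has one negative eigenvalue if $D>0$ and two if $D<0$.*

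*Proof.* By evenness we work with the quadratic form $q$ of $L$ on $H^1(0,\infty)$. For $u=e^{i\Theta}(a+ib)$,

$$q=\int\tfrac12(a'^2+b'^2)+2\Theta'ab'+\Theta''ab+U(a^2+b^2)+2(a\,\mathrm{Re}\,w+b\,\mathrm{Im}\,w)^2 .$$

Write $b=\alpha S+T\beta-\beta'$ with $\beta'(0)=0$. This decomposition exists and is unique: $\beta=S^{-1}\int_y^\infty S(b-\alpha S)$, and the boundary condition fixes $\alpha$. We use the norm

$$\|u\|_*^2=\|a\|_{H^1}^2+\alpha^2+\int(\beta''^2+\beta'^2+\varepsilon^2\beta^2).$$

For $\|u\|_*=1$ we have $\|b\|_\infty+\|b'\|_2=O(\varepsilon^{-1/2})$ and $\|b\|_2=O(\varepsilon^{-1})$.

The operator $H=-\partial^2-2S^2$ satisfies $HS=-S$ and $H(T-\partial)=(T-\partial)(-\partial^2)$. Integration by parts therefore gives

$$\int\tfrac12b'^2-S^2b^2=-\alpha^2+\tfrac12\int(\beta'^2+\beta''^2),$$

up to exponentially small boundary terms. With (10) and (11), we obtain $q=q_0+o(1)\|u\|_*^2$, where

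$$q_0=\int\big[\tfrac12a'^2+(2-3S^2)a^2\big]-\alpha^2+\int\big[\tfrac12\beta''^2+\tfrac12\beta'^2+\varepsilon^2p(\varepsilon y)\beta^2\big].$$

The first integral is a Pöschl-Teller form with ground state $S^2$ at energy zero. It is uniformly coercive on $\mathcal Y=\{u:\int aS^2=0\}$. The last integral is uniformly coercive because $p\ge0$ and $p(\infty)>0$.

The terms in $z$ and $\Lambda$ have norms $O(|z|\varepsilon^{-2})$ and $O(|\Lambda|\varepsilon^{-1})$, both $o(1)$. So $M$ restricted to $\mathcal Y$ has inverse $G=G_0+o(1)$, where $G_0$ is the bounded inverse of $q_0$. In the Hermitian case this restriction has exactly one negative direction.

We take $\phi'$ as the direction complementary to $\mathcal Y$ and define $D$ as the Schur complement. It is even in $\Lambda$ because $M(\Lambda,z)^{\mathsf T}=M(-\Lambda,z)$. The statements on invertibility and negative eigenvalues follow, and it remains to compute $D$.

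Differentiating the profile equation gives $L\phi'=\gamma J\phi'$. Hence

$$q(\phi',u)=\gamma\langle J\phi',u\rangle-\tfrac12\phi''(0)\cdot u(0),\qquad q(\phi',\phi')=0 .$$

By (7), $\theta''(0)=-2\varepsilon^2(B+o(1))$ with $B=\cos\vartheta_m+s$. Together with (10) and $\rho''(0)=o(\varepsilon^2)$, this gives

$$D=(\tfrac43+o(1))z-F_-GF_+,\qquad F_\pm(u)=\varepsilon^2B\,\beta(0)\pm\Lambda\int S^2b+o(\varepsilon^{3/2})\|u\|_* .$$

The cross terms cancel because $G_0$ is symmetric. Two terms remain.

Let $b_0$ equal $-1$ near the soliton and be cut off smoothly at distance $\varepsilon^{-1/2}$. Then $q_0(b_0,b)=\int S^2b+o(1)\|u\|_*$. So $G_0$, paired on both sides with the functional $\int S^2b$, tends to $\int S^2b_0\to-2$.

After rescaling, $G_0$ paired on both sides with $\beta(0)$ equals $(g+o(1))/\varepsilon$, where

$$g^{-1}=\min_{\beta(0)=1}\int_0^\infty(\tfrac12\beta_\zeta^2+p\beta^2)\,d\zeta>0 .$$

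Thus $D=\frac43z-2\Lambda^2-\varepsilon^3B^2g+o(\varepsilon^3)$.

Finally, $g=-2\beta(0)/\beta_\zeta(0)$ for the decaying solution of $\beta_{\zeta\zeta}=2p\beta$. Outside the pair this solution is proportional to $\theta_\zeta$. Inside, $\theta_\zeta$ and $\partial_h\theta$ are both solutions. At $\zeta=\ell/2$, the values and slopes are

$$\beta:\ \Big(1,\,-\frac{1-s}{\sqrt h}\Big),\qquad \theta_\zeta:\ \big(-2\sqrt h,\,-2(1+s)\big),\qquad \partial_h\theta:\ \big(\sqrt h\,\partial_h\ell,\ (1+s)\partial_h\ell-h^{-1/2}\big).$$

At $\zeta=0$ we have $\theta_\zeta=\partial_h\theta_\zeta=0$ and $\theta_{\zeta\zeta}=-2B$. Conservation of the three Wronskians gives $\beta(0)=2/B$ and $\beta_\zeta(0)=-B(2\partial_h\ell-h^{-1/2})$. Hence $\varepsilon^3B^2g=2\omega_b^2>0$. Cauchy's estimates give the derivatives in (12). ∎

Lemma 1 implies that the pair attracts nearby 1D states. The argument uses the Krein signature, as in Refs. [13]. The function $D(-\omega^2,0)$ has a zero $\omega\simeq\omega_b$ with $\partial_\omega D>0$. Let $u\in\phi'+\mathcal Y$ be the null vector of $M(i\omega,0)$. Since $D$ is the stationary value of $\langle Mu,u^*\rangle$ on $\phi'+\mathcal Y$,

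$$\langle Lu,u^*\rangle=-\omega\,\partial_\omega D<0,\qquad \langle Lu,u\rangle=i\omega\langle Ju,u\rangle=0 .$$

So $L$ is negative definite on the plane spanned by $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$, where $e^{-tJL}$ acts as a rotation. As $D(0,0)<0$, the operator $L$ has two negative eigenvalues and no kernel. It is therefore coercive on the $L$-orthogonal complement of this plane.

The group $e^{-tJL}$ conserves $q$, so it is bounded on $H^1$. By duality, interpolation and commutation with $JL$, it is bounded on every $H^\sigma$. Linear perturbations thus decay as $e^{-\gamma t}$. The same holds about $\psi_+$, where the linearization satisfies $L_\infty\ge\rho_+^2-1\simeq\varepsilon^2\cos\theta_0$.

Since $H^{3/4}(\mathbb R)$ is an algebra, Duhamel's formula shows that $\phi$ attracts an $H^{3/4}$ neighbourhood exponentially. Smooth perturbations then decay exponentially in every $H^\sigma$, because the nonlinear terms are bounded by $C\|u\|_\infty\|u\|_{H^\sigma}$.

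We now turn to the stationary 2D problem. A mode $e^{\kappa x}u(y)$ on the pair solves $M(\gamma+v\kappa,-\kappa^2/2)u=0$. Write $\kappa=-r+ik$.

**Lemma 2.** *Let $v\ge v_0$. In the strip $0\le r<\gamma/v$, the operator $M(\gamma+v\kappa,-\kappa^2/2)^{-1}$ has exactly two poles. They are simple and lie at $\kappa=-1/d_l\pm iK$, with $d_l$ and $K$ as in (5). The corresponding inverse about $\psi_+$ exists throughout the strip.*

*Proof.* Let $u=u_1+iu_2$ be a null vector, with $u_1,u_2$ real and the phase chosen so that $\langle u_1,u_2\rangle=0$. Put $L'=L+(k^2-r^2)/2$ and $\lambda=\gamma-vr>0$. Then

$$L'u_1-rk\,u_2=\lambda Ju_1-vk\,Ju_2,\qquad L'u_2+rk\,u_1=\lambda Ju_2+vk\,Ju_1 .$$

Pair these equations with $u_1$ and $u_2$, and set $\sigma=\langle Ju_1,u_2\rangle$. We find $2\lambda\sigma=-rk(\|u_1\|^2+\|u_2\|^2)$ and

$$\langle L'u_1,u_1\rangle=\langle L'u_2,u_2\rangle=-v|k\sigma|,\qquad |\langle L'u_1,u_2\rangle|\le\gamma|\sigma| .\tag{13}$$

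The same algebra applies to the Fourier symbol about $\psi_+$. There (13) contradicts $L_\infty>r^2/2$. This proves the last claim, and shows that $M$ is Fredholm of index zero in the strip.

On the pair, suppose $v^2k^2\ge\gamma^2+4\omega_b^2$. The displayed equations exclude $u_1=0$ and $u_2=0$. By (13), the Hermitian form of $L'-2i\omega_bJ$ is nonpositive on their two-dimensional complex span. The same is then true of the smaller operator $M(2i\omega_b,-r^2/2)$. But this operator has $D>0$, so it has only one nonpositive direction, a contradiction.

All null vectors therefore have $|v\kappa|\le3\omega_b$, where Lemma 1 applies. For $|v\kappa|\le4\omega_b$,

$$-D/2=(v^2+\tfrac13)\kappa^2+\omega_b^2+o(\varepsilon^3).$$

Rouché's theorem gives two simple conjugate zeros, with $|k|$ as in (5). Since $D$ is real for real arguments, (12) turns $\mathrm{Im}\,D=0$ into

$$(2+o(1))\,\mathrm{Im}\,\Lambda^2=(\tfrac43+o(1))\,\mathrm{Im}\,z .$$

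Here $\mathrm{Im}\,\Lambda^2=2(\gamma-vr)vk$ and $\mathrm{Im}\,z=rk$. Hence $r=\gamma v/(v^2+\frac13+o(1))$, which lies inside the strip. ∎

From now on $\varepsilon$ is fixed, and fields are again treated as complex scalars. To attach the pair to the upstream flow, put $X=x/v$ and $\mu=v^{-2}$. With $V=W(X,y)$ and $P=0$, the stationary equation becomes

$$i\psi_X+\tfrac\mu2\psi_{XX}=-\tfrac12\psi_{yy}+(|\psi|^2-1+W-i\gamma)\psi-f .\tag{14}$$

The limit $\mu\to0$ is singular, because (14) is elliptic and contains backscattered waves. The next estimate controls them on the whole plane.

**Lemma 3.** *Let $W\in C_c^\infty$ be real. Let $\Psi(X,y)$ be smooth with bounded derivatives, and tend uniformly to $\psi_+$ as $X\to-\infty$ and to $\phi$ as $X\to+\infty$. For small $\mu>0$, the linearization $\mathcal L_\mu$ of (14) about $\Psi$ is invertible. Its inverse is bounded on $L^2$ and on $H^2$, uniformly in $\mu$.*

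*Proof.* Write $\mathcal L_\mu u=\mathcal A_\mu u+\Psi^2\bar u$, where

$$\mathcal A_\mu=-i\partial_X-\tfrac\mu2\partial_X^2-\tfrac12\partial_y^2+2|\Psi|^2-1+W-i\gamma .$$

The equation $\mathcal L_0u=0$ is an evolution in $X$. Outside a bounded interval, it is a small perturbation of one of the two exponentially stable evolutions found above. It is therefore exponentially stable, and Duhamel's formula gives a bounded inverse of $\mathcal L_0$ on $L^2$.

Let $\mathcal L_\mu u=F$. Split $u=u_0+u_++u_-$ by smooth cutoffs in the frequency $\xi$ of $-i\partial_X$. These are supported in $|\xi|\le2N$, $\xi\ge N$ and $\xi\le-N$, and are symmetric under $\xi\to-\xi$. Their commutators with the coefficients are $O(1/N)$. We obtain

$$\|u_0\|\le C\big(\|F\|+(N^{-1}+\mu N^2)\|u\|\big),$$

$$\|u_+\|\le CN^{-1}(\|F\|+\|u\|),$$

$$\gamma\|u_-\|\le C\big(\|F\|+\|u_+\|+N^{-1}\|u\|\big).$$

The first bound uses $\mathcal L_0^{-1}$. The second uses $\mathrm{Re}\,\mathcal A_\mu\ge N-C$ for $\xi\ge N$. The third uses $\mathrm{Im}\,\mathcal A_\mu=-\gamma$, and the fact that the negative-frequency part of $\bar u$ is $\overline{u_+}$.

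Choosing $N$ large and then $\mu$ small gives $\|u\|\le C\|F\|$. The adjoint obeys the same estimate, so $\mathcal L_\mu$ is invertible. Commuting twice with $(1-\partial_X^2-\partial_y^2)^{1/2}$, which preserves parity, gives the $H^2$ bound. ∎

Suppose now that the solution $\Psi$ of (14) with $\mu=0$, equal to $\psi_+$ upstream, enters the basin of $\phi$. It then converges exponentially in all Sobolev norms, so its residual $\mu\Psi_{XX}/2$ is $O(\mu)$ in $H^2(\mathbb R^2)$. This space is an algebra. Lemma 3 and the contraction principle give an exact wake

$$\psi(x,y)=\Psi(x/v,y)+O(v^{-2})\qquad\text{uniformly on }\mathbb R^2 .\tag{15}$$

Its linearization is invertible, so it persists under small changes of $(V,P)$ by the implicit function theorem. This criterion applies to any smooth, compactly supported obstacle.

To prove (ii), we exhibit an obstacle that meets the criterion. We transport the density with a strong phase gradient, an idea from bilinear control [14].

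Choose a smooth state $\rho_*e^{i\theta_*}$ in the basin of $\phi$, with $\rho_*>0$, with $(\rho_*,\theta_*)=(\rho_+,\theta_+)$ for large $|y|$, and with $\int(\rho_*^2-\rho_+^2)\,dy=0$. To obtain it, truncate the tails of $\phi$ and spread the compensating density over a long interval, at arbitrarily small cost in $H^1$.

Let $\chi_0(t)$ rise smoothly from 0 to 1 inside $(0,1)$, and put $n_*=\rho_+^2+\chi_0(\rho_*^2-\rho_+^2)$. Define a compactly supported $\Sigma(t,y)$ by

$$n_*\Sigma_y=-\chi_0'(t)\int_0^y(\rho_*^2-\rho_+^2),$$

so that $\partial_tn_*+(n_*\Sigma_y)_y=0$. For $t=X/t_0\in[0,1]$, prescribe the phase

$$\theta=\theta_++\chi_0(t)(\theta_*-\theta_+)+\Sigma/t_0 .$$

The imaginary part of (14) at $\mu=0$ is then a linear transport equation for the amplitude:

$$\rho_X+\theta_y\rho_y+(\tfrac12\theta_{yy}+\gamma)\rho=f\sin\theta,\qquad \rho|_{X=0}=\rho_+ .$$

In the variable $t$, its coefficients are smooth and bounded uniformly in $t_0$. The function $\sqrt{n_*}$ solves it up to a compactly supported error of size $O(t_0)$, whose $y$ derivative is $O(1)$. Hence $\rho-\sqrt{n_*}$ is $O(t_0)$ in $L^2\cap L^\infty$ and $O(1)$ in $H^1$. By interpolation it is $O(t_0^{1/4})$ in $H^{3/4}$.

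For small $t_0$, the amplitude stays positive and the final state lies in the basin. The real part of (14) holds with

$$W=1-\rho^2-\theta_X-\tfrac12\theta_y^2+\frac{\rho_{yy}}{2\rho}+\frac{f\cos\theta}{\rho}.$$

This vanishes near $X=0$ and for large $|y|$. Switching it off smoothly over a short enough interval after $X=t_0$ keeps the state in the basin. This proves (ii).

Other speeds are reached by an index argument, in the spirit of the theory of defects [15]. By Lemma 2, the 2D linearizations about $\psi_+$ and $\phi$ are invertible from $H^2$ to $L^2$ for every $v\ge v_0$. Indeed, their Fourier transforms in $x$ are invertible for all real $k$, with inverses $O(k^{-2})$ at large $k$.

Patch these two inverses with a slowly varying partition of unity in $x$. This inverts the linearization about any field with the asymptotics of a wake, up to a small operator plus a compact one. That linearization is therefore Fredholm. Its index does not depend on $v$, on $V$ or on the interpolating field, and Lemma 3 shows that it is zero.

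Given a smooth, compactly supported obstacle $V$, take $\Psi=\psi_++\chi(\phi-\psi_+)$ and define $P$ as its residual in (1). Then $\Psi$ is a wake. Suppose its linearization has a null vector $u$, so that the adjoint also has one, $\tilde u$. Neither vanishes on an open set, by unique continuation for $|\nabla^2u|\le C(|u|+|\nabla u|)$ [16]. So there is a small disc in the strip where $u$, $\tilde u$ and $\Psi$ are all nonzero.

Vary $V$ and $\Psi$ in this disc and its mirror image, and redefine $P$ accordingly. To first order, the linearization changes by

$$u\mapsto\big(\delta V+4\,\mathrm{Re}(\bar\Psi\,\delta\Psi)\big)u+2\Psi\,\delta\Psi\,\bar u .$$

This realizes any real symmetric $2\times2$ matrix, so we can make its matrix element between $u$ and $\tilde u$ nonzero. By Lyapunov-Schmidt reduction, an arbitrarily small such variation lowers the dimension of the kernel. After finitely many steps the linearization is invertible, and the implicit function theorem proves (i).

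It remains to follow the separation along the flow. For any wake, let $u$ be $\psi-\phi$ cut off to a far downstream half-plane. It satisfies $\mathcal Lu=F+\mathcal Bu$. Here $\mathcal L$ is the linearization about $\phi$, $F$ has compact support in $x$, and $\mathcal B=O(|\psi-\phi|)$ is as small as we wish.

By Lemma 2, $\mathcal L^{-1}$ is bounded with the weight $e^{rx}$ for $0\le r<1/d_l$. A Neumann series gives $e^{rx}u\in H^2$ for all these $r$. The quadratic term $\mathcal Bu$ then decays at twice this rate. We may therefore shift the Fourier inversion contour past the two poles:

$$\psi-\phi=\mathrm{Re}\big[A_0e^{\kappa x}u_\kappa(y)\big]+O(e^{-r'x}),\qquad \kappa=-1/d_l+iK,\quad r'>1/d_l .$$

The real part refers to the complexification. By elliptic regularity, the expansion also holds for derivatives.

In Lemma 1, $u_\kappa-\phi'=-GF_+$ has $*$-norm $O(\varepsilon^{3/2})$. It is therefore $O(\varepsilon)$ near the core, and so is its derivative, by the differential equation. The nondegenerate density minimum is thus displaced by $-\mathrm{Re}[A_0(1+O(\varepsilon))e^{\kappa x}]$ to first order. This proves (iii). ∎

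The amplitude $A$ can vanish for special sources, but it does not vanish identically. At a wake built for (i), add to $P$ the small multiple $\eta$ of the linearized residual of $\chi\,\mathrm{Re}[e^{\kappa x}u_\kappa]$. This is supported in the strip, and it gives $A_0=\eta+O(\eta^2)$.

The proof also identifies the binding mechanism at weak loss. The region between the solitons is a sink of polaritons. The current that feeds it bends the phase until the solitons sit in quadrature with the support, where the support exerts no force on them. The direct soliton repulsion invoked in Refs. [7,8] is exponentially small in this regime. In physical units, the leading-order results are

$$2d_0\simeq\ell(s)\sqrt{\frac{2s\hbar\tau}{m}},\qquad d_l\simeq2\tau\Big(v+\frac{c_s^2}{3v}\Big).$$

At fixed $s$, the separation does not depend on the speed or the healing length, and it grows with the lifetime. These are the trends reported in Ref. [8]. The coefficient $1/3$ is the one that governs long-wave snaking of a black soliton [3].

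For the sample of Ref. [7], $\sqrt{2\hbar\tau/m}\approx8$ μm, which is the scale of the observed separation. Our formula gives $d_l\approx44$ μm, whereas the monotonic fit of the initial transient there gave 14 μm. That experiment has $\gamma\approx0.15$ and a short wake, so it does not test the asymptotic law.

The theorem has several limits. It concerns the one-component model, small $\varepsilon$ and mirror-symmetric sources. The pump in (i) and the obstacle in (ii) are designed, and the latter may take both signs. The speed threshold in (ii) is not explicit, and we have not verified the criterion for a Gaussian barrier. We also do not prove that the 2D wake is stable in time, which requires the snake instability to be convective [4].

Within these limits, our results show that a localized source can sustain a parallel soliton pair over an unlimited distance. The wake is robust to changes of the source, and it loses memory of the source at a rate fixed by the lifetime, the flow speed and the sound speed. The predicted overshoot and oscillation of the separation could be sought in cavities with longer lifetimes and extended support beams.

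---

[1] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[2] A. Amo *et al.*, Science **332**, 1167 (2011).

[3] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[4] A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. **100**, 160402 (2008).

[5] S. Pigeon and A. Bramati, New J. Phys. **19**, 095004 (2017).

[6] S. V. Koniakhin *et al.*, Phys. Rev. Lett. **123**, 215301 (2019).

[7] G. Lerario *et al.*, arXiv:2003.11408.

[8] A. Maître *et al.*, Phys. Rev. X **10**, 041028 (2020); arXiv:2001.10653.

[9] P. Parra-Rivas, E. Knobloch, D. Gomila and L. Gelens, Phys. Rev. A **93**, 063839 (2016).

[10] L. Bengel and B. de Rijk, arXiv:2608.14077.

[11] M. Klumpp and G. Schneider, arXiv:2104.00133.

[12] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[13] T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004); L. Bengel, Z. Angew. Math. Phys. **75**, 130 (2024).

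[14] K. Beauchard and E. Pozzoli, arXiv:2410.02383; V. Nersesyan, arXiv:2611.29569.

[15] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).

[16] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).
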